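\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\B}{\mathbf B}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lds}{lds}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[First row removal for Lusztig varieties]{Removing the first row in the permutation module decomposition of the intersection cohomology of a Lusztig variety}
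\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersection cohomology of a regular semisimple Lusztig variety $Y_w$ of type $A$ is a module over the symmetric group, and a conjecture of Haiman predicts that it is a direct sum of permutation modules $M^\lambda$. We prove a reduction rule for the total intersection cohomology. If every decreasing run of $w$ is longer than $\lambda_2$, then the multiplicity of $M^\lambda$ is a nonnegative combination of the multiplicities of $M^{(\lambda_2,\lambda_3,\dots)}$ for smaller Lusztig varieties. For such $w$, with no restriction on the singularities of $Y_w$, this proves the conjecture at $q=1$ for the shapes $(a,b,1^j)$, $(a,2^i,1^j)$ and $(a,b^j)$, and for all shapes with at most ten boxes below the first row.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The symmetric group $\Sn_n$ acts on the cohomology of a regular semisimple Hessenberg variety by Tymoczko's dot action. By a theorem of Brosnan and Chow~\cite{BC} and Guay-Paquet~\cite{GP}, the positivity conjectures of Stanley--Stembridge~\cite{SS} and Shareshian--Wachs~\cite{SW} say that this cohomology is a direct sum of \emph{permutation modules} $M^\lambda=1\!\uparrow_{\Sn_\lambda}^{\Sn_n}$. Cho, Hong and Lee~\cite{CHL} constructed such a decomposition in degree two. Its existence was later proved by Hikita~\cite{Hik} for the total cohomology, and in~\cite{OAI} for each degree.

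Hessenberg varieties account for the smooth case of a more general problem. Let $S\in GL_n(\mathbb C)$ be regular semisimple and let $B$ be a Borel subgroup. The \emph{Lusztig variety} of $w\in\Sn_n$ is
\[
Y_w=\{gB\mid g^{-1}Sg\in\overline{BwB}\}.
\]
It is singular in general, and $\Sn_n$ acts on its intersection cohomology by monodromy. Let $C'_w$ be the Kazhdan--Lusztig basis element~\cite{KL} of the Hecke algebra. Let $\phi_q^\lambda$ be the virtual character of the Hecke algebra that corresponds to the monomial symmetric function $m_\lambda$.

\begin{theorem}[{\cite{Lus86}; see also \cite{AN,BHL}}]\label{thm:IH}
As virtual $\Sn_n$-modules,
\[
\sum_k I\!H^{2k}(Y_w)\,q^k=\sum_{\lambda\vdash n}\phi^\lambda_q\bigl(q^{\ell(w)/2}C'_w\bigr)\,M^\lambda,
\]
and the odd intersection cohomology of $Y_w$ vanishes.
\end{theorem}

\begin{conjecture}[{Haiman~\cite[Conjecture~2.1]{Hai}}]\label{conj:Haiman}
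For all $w\in\Sn_n$ and $\lambda\vdash n$, the coefficients of the polynomial $\phi^\lambda_q(q^{\ell(w)/2}C'_w)$ are nonnegative and unimodal.
\end{conjecture}

In this paper we work at $q=1$. We write $C_w=\sum_{v\le w}P_{v,w}(1)\,v$ and $\phi^\lambda$ for the specializations. Thus $\phi^\lambda(C_w)$ is the multiplicity of $M^\lambda$ in $I\!H^*(Y_w)$. This number is known to be nonnegative for every $w$ when the partition is
\begin{enumerate}
\item[(a)] a shape with at most two columns~\cite{CSS,RS};
\item[(b)] a rectangle~\cite{Ste} (see Example~\ref{ex:rectangle});
\item[(c)] a hook, by work of McNulty~\cite{McN1}, who also proved the graded statement~\cite{McN3}; or
\item[(d)] a shape with at most ten boxes, by a computer verification of McNulty~\cite{McN2}.
\end{enumerate}

It is natural to attempt an induction that removes one row of $\lambda$ at a time. Abreu and Nigro~\cite{AN2} split off a row by projecting $Y_w$ to a projective space. The modules left over are not known to come from Lusztig varieties again, so positivity in smaller rank cannot be applied to them. We give a different way of removing a row, which does lead back to Lusztig varieties. A \emph{run} of $w$ is a maximal decreasing sequence of consecutive letters in its one-line notation. For example, the runs of $852\,963\,741$ are $852$, $963$ and $741$.

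\begin{thmx}[Theorem~\ref{thm:removal}]\label{thmA}
Let $r,k\ge1$ and $a=n-k>r$. Suppose that $w\in\Sn_n$ has $N\ge2$ runs, each of length greater than $r$. Then there are rational numbers $c_u\ge0$, indexed by the permutations $u\in\Sn_k$ with fewer than $N$ runs, such that
\[
\phi^{(a,\mu)}(C_w)=\sum_u c_u\,\phi^\mu(C_u)\qquad\text{for all $\mu\vdash k$ with $\mu_1\le r$.}
\]
\end{thmx}

Hence every shape $\mu$ for which nonnegativity is known gives an infinite family of shapes $(a,\mu)$ for which it holds on permutations with long runs. Let $\lds(w)$ be the length of a longest decreasing subsequence of $w$.

\begin{thmx}[Theorem~\ref{thm:cases}]\label{thmB}
Let $w\in\Sn_n$.
\begin{enumerate}
\item Let $\lambda\vdash n$, and suppose that every run of $w$ is longer than $\lambda_2$. If $\lambda$ is of the form $(a,2^i,1^j)$, $(a,b^j)$ or $(a,b,1^j)$, or if $n-\lambda_1\le10$, then $\phi^\lambda(C_w)\ge0$.
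\item If $d=n-\lds(w)\le10$ and every run of $w$ is longer than $d$, then $I\!H^*(Y_w)$ is a direct sum of permutation modules.
\end{enumerate}
\end{thmx}

These results fall short of Conjecture~\ref{conj:Haiman}. They concern the total intersection cohomology only, and we have not been able to remove the hypothesis on runs. The two statements involving the number ten rely on the computation in~\cite{McN2}.

For the proof, we regard $m_{(a,\mu)}$ as a function of the eigenvalues of a matrix, and we mark the eigenvalue that carries the exponent $a$. Using its eigenvector as a system of free variables makes the matrix stochastic. The remaining eigenvalues are then those of a smaller matrix, the transpose of the Siegmund dual~\cite{Sie}. We show that passing to this smaller matrix preserves positivity in the dual canonical basis. The argument uses the elimination by adjacent rows that goes back to Whitney~\cite{Whi}. The marked eigenvalue is accounted for by spanning trees, as in the BEST theorem~\cite{BEST}.

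Section~\ref{sec:prelim} recalls the dual canonical basis of the coordinate ring of matrices. In Section~\ref{sec:deflation} we prove the positivity statement for stochastic matrices. In Section~\ref{sec:walks} we express the addition of a first row in terms of these matrices. The two theorems are proved in Section~\ref{sec:main}, and the last section discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric functions of a matrix}

Let $\Lambda^k$ be the space of symmetric functions of degree $k$ over $\Q$. For $f\in\Lambda^k$, let $\chi_f$ be the class function on $\Sn_k$ with Frobenius characteristic $f$, extended linearly to the group algebra. In particular $\chi_{m_\lambda}=\phi^\lambda$. We let
\[
\Lambda^k_{\le r}=\operatorname{span}\{m_\mu\mid \mu\vdash k,\ \mu_1\le r\}.
\]
The expansion of $e_{\mu'}$ in monomial functions is unitriangular for the dominance order. So $\Lambda^k_{\le r}$ is also spanned by the degree $k$ products of at most $r$ elementary symmetric functions.

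For a square matrix $A$, we write $f[A]$ for the value of $f$ at the eigenvalues of $A$. Let $X=(x_{ij})$ be an $N\times N$ matrix of variables. For $\kappa\in\mathbb Z_{\ge0}^N$, let $f[X]_\kappa$ be the part of the polynomial $f[X]$ that has degree $\kappa_i$ in the $i$th row for every $i$. The polynomial $e_j[X]$ is the sum of the principal minors of size $j$. Therefore $f[X]_\kappa$ also has degree $\kappa_i$ in the $i$th column, and
\begin{equation}\label{eq:bound}
f\in\Lambda^k_{\le r}\ \text{ and }\ f[X]_\kappa\ne0\quad\Longrightarrow\quad \kappa_i\le r\ \text{ for all } i.
\end{equation}
We write $f[A]_\kappa$ for the value of the polynomial $f[X]_\kappa$ at $X=A$.

\subsection{Kazhdan--Lusztig immanants and the dual canonical basis}

The \emph{Kazhdan--Lusztig immanant} of an $n\times n$ matrix $A$ is
\[
\Imm_w(A)=\sum_{v\ge w}(-1)^{\ell(v)-\ell(w)}P_{w_0v,w_0w}(1)\,A_{1,v(1)}\cdots A_{n,v(n)},
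\]
where $w_0$ is the longest permutation. Rhoades and Skandera~\cite{RS} showed that every function $\theta$ on $\Sn_n$ satisfies
\begin{equation}\label{eq:duality}
\sum_v\theta(v)\,A_{1,v(1)}\cdots A_{n,v(n)}=\sum_w\theta(C_w)\Imm_w(A).
\end{equation}

Let $\alpha,\beta\in\mathbb Z_{\ge0}^N$ have sum $n$. Let $X^{\alpha,\beta}$ be the $n\times n$ matrix obtained from $X$ by repeating the $i$th row $\alpha_i$ times and the $j$th column $\beta_j$ times. Let $W^{\alpha,\beta}$ be the set of longest elements of the double cosets $\Sn_\beta\, w\,\Sn_\alpha$. An element of $W^{\alpha,\beta}$ is decreasing on each block of positions determined by $\alpha$.

The polynomial $\Imm_w(X^{\alpha,\beta})$ is zero unless $w\in W^{\alpha,\beta}$. The remaining ones form a basis of the polynomials with row degrees $\alpha$ and column degrees $\beta$. The union $\B$ of these bases is the \emph{dual canonical basis} of $\Q[X]$; see~\cite{Du,Bru,Ska}. It contains all the minors of $X$. If $x_{ij}$ is identified with the $(i,N+j)$ entry of an upper unitriangular matrix of size $2N$, then $\B$ becomes a subset of Lusztig's dual canonical basis for the unitriangular group.

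\begin{definition}
A polynomial in $\Q[X]$ is \emph{positive} if it is a nonnegative linear combination of elements of $\B$. It is \emph{positive modulo} an ideal if it is congruent to a positive polynomial modulo that ideal.
\end{definition}

For $1\le i<N$, consider the locally nilpotent derivations
\[
L_i=\sum_j x_{i+1,j}\frac{\partial}{\partial x_{ij}},\qquad
R_i=\sum_j x_{ji}\frac{\partial}{\partial x_{j,i+1}}.
\]
The flow of $L_i$ adds a multiple of row $i+1$ to row $i$. The flow of $R_i$ adds a multiple of column $i$ to column $i+1$. These are left and right actions of Chevalley generators of the unitriangular group. The next proposition is therefore the dual form of basic properties of the canonical basis.

\begin{proposition}[{\cite[Theorems~14.3.2 and~14.4.13]{Lus93}}]\label{prop:basis}\leavevmode
\begin{enumerate}
\item A product of positive polynomials is positive.
\item The derivations $L_i$ and $R_i$ take positive polynomials to positive polynomials.
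\item The kernel of $L_i$ is spanned by a subset of $\B$.
\end{enumerate}
\end{proposition}

We need two more standard facts.

\begin{lemma}\label{lem:ideal}
For $0\le i\le N$, the ideal $J_i=(x_{1N},\dots,x_{iN})$ is spanned by a subset of $\B$.
\end{lemma}

\begin{proof}
Fix $\alpha$ and $\beta$. The map $v\mapsto\prod_pX^{\alpha,\beta}_{p,v(p)}$ induces a bijection from the double cosets to the monomials of these degrees. The monomial of $v$ lies in $J_i$ exactly when $v(p)>n-\beta_N$ for some $p\le\alpha_1+\dots+\alpha_i$. Such permutations form an upper set in the Bruhat order. Hence $\Imm_w(X^{\alpha,\beta})\in J_i$ for every $w\in W^{\alpha,\beta}$ in this set. These basis elements are as many as the monomials of $J_i$ of the given degrees, so they span that part of $J_i$.
\end{proof}

Consequently, a polynomial is positive modulo $J_i$ if and only if its coefficient at every $b\in\B\setminus J_i$ is nonnegative.

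\begin{lemma}\label{lem:expansion}
Let $f\in\Lambda^n$, let $\nu\in\mathbb Z_{\ge0}^N$ have sum $n$, and put $\nu!=\prod_i\nu_i!$. Then
\[
f[X]_\nu=\frac1{\nu!}\sum_{w\in W^{\nu,\nu}}\chi_f(C_w)\,\Imm_w(X^{\nu,\nu}).
\]
\end{lemma}

\begin{proof}
Expanding $f$ in power sums gives
\[
f[X]=\frac1{n!}\sum_{i_1,\dots,i_n}\ \sum_{v\in\Sn_n}\chi_f(v)\prod_px_{i_p,i_{v(p)}}.
\]
Since $\chi_f$ is a class function, the inner sum is the same for all $n!/\nu!$ sequences of content $\nu$. Take the weakly increasing sequence and apply~\eqref{eq:duality}.
\end{proof}

\begin{example}\label{ex:rectangle}
For a rectangle we have $m_{(b^j)}[X]=e_j[X^b]=\tr\bigl((\bigwedge^jX)^b\bigr)$. This is a sum of products of minors, as in Stembridge's formula~\cite{Ste}. By Proposition~\ref{prop:basis}(1) and Lemma~\ref{lem:expansion} with $\nu=(1,\dots,1)$, we get $\phi^{(b^j)}(C_w)\ge0$ for all $w$.
\end{example}

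\section{Deflation of a stochastic matrix}\label{sec:deflation}

Let $N\ge2$ and let $Y=(Y_{ij})$ be an $N\times N$ matrix of variables. In this section, the notation $\B$, $L_i$, $J_i$ refers to $\Q[Y]$. We write the $i$th row of $Y$ as $(\mathbf r_i,y_i)$, where $y_i=Y_{iN}$ and $\mathbf r_i$ has length $N-1$. Thus $J_i=(y_1,\dots,y_i)$. Let $\Sigma$ be the upper triangular matrix whose entries on and above the diagonal are $1$.

\begin{definition}
We let
\[
P=\diag(y_1,\dots,y_N)^{-1}\,Y\,\Sigma^{-1}.
\]
The \emph{deflation} $\widehat P$ is the $(N-1)\times(N-1)$ matrix with rows
\[
\widehat P_i=\frac{\mathbf r_i}{y_i}-\frac{\mathbf r_{i+1}}{y_{i+1}}\qquad(1\le i\le N-1).
\]
\end{definition}

The $i$th row of $P\Sigma$ is $(\mathbf r_i/y_i,1)$, so every row of $P$ has sum $1$. Left multiplication by $\Sigma^{-1}$ subtracts from each row the next one. Therefore
\begin{equation}\label{eq:block}
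\Sigma^{-1}P\,\Sigma=\begin{pmatrix}\widehat P&0\\ *&1\end{pmatrix},
\end{equation}
and the eigenvalues of $P$ are those of $\widehat P$ together with $1$.

\begin{theorem}\label{thm:deflation}
Let $f\in\Lambda^k_{\le r}$. Then
\[
G_f(Y)=(y_1\cdots y_N)^r\,f[\widehat P]
\]
is a polynomial. If $\chi_f(C_u)\ge0$ for every $u\in\Sn_k$ with fewer than $N$ runs, then $G_f$ is positive.
\end{theorem}

\begin{proof}
By~\eqref{eq:block} we have $e_j[\widehat P]=\sum_{l\le j}(-1)^{j-l}e_l[P]$. Each $e_l[P]$ is a sum of minors of $P$, so $y_1\cdots y_N\,e_j[\widehat P]$ is a polynomial. Since $f$ is a combination of products of at most $r$ elementary functions, $G_f$ is a polynomial.

For $\kappa\in\mathbb Z_{\ge0}^{N-1}$, the function $(y_1\cdots y_N)^rf[\widehat P]_\kappa$ is the part of $G_f$ that has degree $\kappa_j$ in the $j$th column of $Y$ for all $j<N$. In particular, it is a polynomial. It is enough to show that each of these parts is positive. We fix $\kappa$, and by~\eqref{eq:bound} we may assume that $\kappa_i\le r$ for all $i$.

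For $0\le i\le N-1$, let $A^{(i)}$ be the matrix with rows $\mathbf r_1,\dots,\mathbf r_i,\widehat P_{i+1},\dots,\widehat P_{N-1}$, and let
\[
G_i=(y_{i+1}\cdots y_N)^r\,f[A^{(i)}]_\kappa .
\]
The polynomial in question is $G_0$. For $1\le i\le N-1$, let $\widetilde A^{(i)}$ be obtained from $A^{(i-1)}$ by replacing its $i$th row with
\[
y_i\widehat P_i=\mathbf r_i-\frac{y_i}{y_{i+1}}\,\mathbf r_{i+1},
\]
and let $H_i=(y_{i+1}\cdots y_N)^rf[\widetilde A^{(i)}]_\kappa$. By homogeneity in the $i$th row,
\begin{equation}\label{eq:GH}
G_{i-1}=y_i^{\,r-\kappa_i}H_i,\qquad H_i|_{y_i=0}=G_i .
\end{equation}
Only $y_{i+1},\dots,y_N$ can occur in the denominator of $H_i$. So if $G_{i-1}$ is a polynomial, then $H_i$ and $G_i$ are polynomials. By induction, all $G_i$ and $H_i$ are polynomials.

The $i$th row of $Y$ enters $H_i$ only through the vector $y_i\widehat P_i$. This vector does not change when a multiple of $(\mathbf r_{i+1},y_{i+1})$ is added to $(\mathbf r_i,y_i)$. Hence
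\begin{equation}\label{eq:invariant}
L_iH_i=0 .
\end{equation}

\smallskip
\noindent\textbf{Claim.} For $0\le i\le N-1$, the polynomial $G_i$ is positive modulo $J_i$.
\smallskip

We use descending induction on $i$. The matrix $A^{(N-1)}$ is the upper left block of $Y$, so
\[
G_{N-1}=y_N^r\,f[Y]_{(\kappa,0)}.
\]
Every element of $W^{(\kappa,0),(\kappa,0)}$ has fewer than $N$ runs. By the hypothesis on $f$, Lemma~\ref{lem:expansion} and Proposition~\ref{prop:basis}(1), the polynomial $G_{N-1}$ is positive.

Now suppose that $i\ge1$ and that $G_i$ is positive modulo $J_i$. By~\eqref{eq:GH}, so is $H_i$. By~\eqref{eq:invariant} and Proposition~\ref{prop:basis}(3), we can write $H_i=\sum_bc_b\,b$, where $b$ ranges over the elements of $\B$ with $L_ib=0$.

Suppose that such an element $b$ lies in $J_i$. Take a matrix with $y_1=\dots=y_{i-1}=0$ and $y_{i+1}\ne0$. Adding a suitable multiple of row $i+1$ to row $i$ makes $y_i$ zero and does not change the value of $b$. So $b$ vanishes at this matrix. These matrices are dense in the zero set of the prime ideal $J_{i-1}$, and hence $b\in J_{i-1}$.

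Thus every $b$ in the sum with $b\notin J_{i-1}$ also satisfies $b\notin J_i$, and so has $c_b\ge0$. This shows that $H_i$ is positive modulo $J_{i-1}$. By~\eqref{eq:GH} and Proposition~\ref{prop:basis}(1), the same holds for $G_{i-1}$. This proves the claim. Since $J_0=0$, the theorem follows.
\end{proof}

\begin{example}
Let $N=3$ and $r=1$, and write $\Delta_{I,J}$ for the minor of $Y$ with rows $I$ and columns $J$. Then
\[
\widehat P=\begin{pmatrix}
\Delta_{12,13}/y_1y_2&\Delta_{12,23}/y_1y_2\\
\Delta_{23,13}/y_2y_3&\Delta_{23,23}/y_2y_3
\end{pmatrix},\qquad
G_{e_1}=y_3\Delta_{12,13}+y_1\Delta_{23,23},\qquad G_{e_2}=\det Y.
\]
\end{example}

\section{Closed walks and the first row}\label{sec:walks}

Let $\psi_1,\dots,\psi_N$ be new variables. From now on we make the substitution
\begin{equation}\label{eq:subst}
Y=X\,\diag(\psi_1,\dots,\psi_N)\,\Sigma,\qquad\text{so that}\qquad
y_i=\sum_jx_{ij}\psi_j,\quad P_{ij}=\frac{x_{ij}\psi_j}{y_i}.
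\end{equation}
We write $y^\gamma=\prod_iy_i^{\gamma_i}$, and $[\psi^\gamma]F$ for the coefficient of $\psi^\gamma$ in a polynomial $F$. Let $\mathcal T$ be the set of rooted trees on $\{1,\dots,N\}$, with every edge directed toward the root. We define
\[
\tau=\sum_{T\in\mathcal T}\ \prod_{(i\to j)\in T}P_{ij},\qquad
\Theta=y_1\cdots y_N\,\tau=\sum_{T\in\mathcal T}y_{\operatorname{root}(T)}\prod_{(i\to j)\in T}x_{ij}\psi_j .
\]
The following lemma is a weighted form of the BEST theorem~\cite{BEST}. We include the short proof.

\begin{lemma}\label{lem:BEST}
If $\gamma_i\ge1$ for all $i$ and $m=\sum_i\gamma_i$, then $p_m[X]_\gamma=[\psi^\gamma]\,y^\gamma\tau$.
\end{lemma}

\begin{proof}
Since $p_m[X]=\tr X^m$, the left side counts the closed walks $i_0\to i_1\to\dots\to i_m=i_0$ that leave each vertex $i$ exactly $\gamma_i$ times. A step $i\to j$ has weight $x_{ij}$.

The right side counts, with the same weights, the choices of a tree $T\in\mathcal T$ and, for each $i$, an ordered list of $\gamma_i$ steps leaving $i$. These choices are subject to two conditions:
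\begin{itemize}
\item exactly $\gamma_j$ of all the steps enter $j$, for every $j$;
\item if $i$ is not the root, then the last step in the list of $i$ is the edge of $T$ leaving $i$.
\end{itemize}

A closed walk gives such lists by recording its departures from each vertex in order. Its last departures from the vertices other than $i_0$ form a tree with root $i_0$.

Conversely, given the tree and the lists, start at the root and always take the first unused step. By the first condition, the walk can stop only at the root, and then all the steps entering the root have been used. Suppose that all the steps entering a vertex $j$ have been used, and that $i\to j$ is an edge of $T$. Then the whole list of $i$ has been used. Since the walk is closed, all the steps entering $i$ have been used as well. By induction along $T$, the walk uses every step. The two constructions are inverse to each other.
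\end{proof}

\begin{definition}
For $f\in\Lambda^k$ and $a\ge1$, we define $f^{(a)}\in\Lambda^{a+k}$ by
\[
f^{(a)}(z_1,z_2,\dots)=\sum_iz_i^a\,f(z_1,\dots,z_{i-1},z_{i+1},\dots).
\]
\end{definition}

If $a>\mu_1$, then $m_\mu^{(a)}=m_{(a,\mu)}$. If $a=\mu_1$, then $m_\mu^{(a)}$ is a positive integer multiple of $m_{(a,\mu)}$.

\begin{proposition}\label{prop:trace}
Let $f\in\Lambda^k_{\le r}$ and $a\ge1$. Let $\nu=(\nu_1,\dots,\nu_N)$ be a composition of $a+k$ with $\nu_i>r$ for all $i$. Then
\begin{equation}\label{eq:trace}
f^{(a)}[X]_\nu=[\psi^\nu]\ G_f(Y)\cdot\Theta\cdot\prod_{i=1}^Ny_i^{\,\nu_i-r-1}.
\end{equation}
\end{proposition}

\begin{proof}
Apply to $f$ the ring homomorphism given by $e_l\mapsto\sum_{j=0}^l(-t)^je_{l-j}$, and write the result as $\sum_jt^jf_j$. Then $f_j\in\Lambda^{k-j}_{\le r}$. If a multiset $Z$ contains $t$, then the value of $f$ at $Z\setminus\{t\}$ is $\sum_jt^jf_j(Z)$. Together with~\eqref{eq:block}, this gives
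\begin{equation}\label{eq:fj}
f^{(a)}=\sum_jp_{a+j}\,f_j,\qquad f[\widehat P]=\sum_jf_j[P].
\end{equation}

We have $P=\diag(y)^{-1}X\diag(\psi)$, and $f_j[X]_\kappa$ has row degrees and column degrees $\kappa$. Hence $f_j[P]_\kappa=\psi^\kappa y^{-\kappa}f_j[X]_\kappa$. The polynomial on the right side of~\eqref{eq:trace} is therefore
\[
y^\nu\,\tau\,f[\widehat P]=\sum_j\sum_\kappa f_j[X]_\kappa\,\psi^\kappa\,y^{\nu-\kappa}\tau .
\]
By~\eqref{eq:bound}, only those $\kappa$ with $\kappa_i\le r$ for all $i$ contribute. For such $\kappa$, every entry of $\nu-\kappa$ is at least $1$, and the entries sum to $a+j$. By Lemma~\ref{lem:BEST}, the coefficient of $\psi^\nu$ equals
\[
\sum_j\sum_\kappa f_j[X]_\kappa\;p_{a+j}[X]_{\nu-\kappa}.
\]
By~\eqref{eq:fj}, this is $f^{(a)}[X]_\nu$.
\end{proof}

\begin{example}\label{ex:4231}
Let $\nu=(2,2)$, $r=1$, $f=m_1$ and $a=3$. Then $G_f=\psi_1\psi_2\det X$ and $\Theta=y_1x_{21}\psi_1+y_2x_{12}\psi_2$. Formula~\eqref{eq:trace} gives
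\[
m_{(3,1)}[X]_{(2,2)}=2\,x_{12}x_{21}\det X=2\Imm_{4231}(X^{\nu,\nu}).
\]
By Lemma~\ref{lem:expansion}, we get $\phi^{(3,1)}(C_{4231})=8$. As a check, $C_{4231}=C_{s_1}C_{s_3}C_{s_2}C_{s_1}C_{s_3}$ has the same character values as $4\,C_{s_1}C_{s_3}C_{s_2}$. So $I\!H^*(Y_{4231})$ consists of four copies of the cohomology of the permutohedral threefold, which is $4M^{(4)}\oplus2M^{(3,1)}\oplus2M^{(2,2)}$.
\end{example}

\section{Multiplicities of permutation modules}\label{sec:main}

We now combine the two previous sections.

\begin{proposition}\label{prop:main}
Let $f\in\Lambda^k_{\le r}$ and $a=n-k\ge1$. Suppose that $w\in\Sn_n$ has $N\ge2$ runs, each of length greater than $r$. If $\chi_f(C_u)\ge0$ for every $u\in\Sn_k$ with fewer than $N$ runs, then $\chi_{f^{(a)}}(C_w)\ge0$.
\end{proposition}

\begin{proof}
Let $\nu_1,\dots,\nu_N$ be the lengths of the runs of $w$. By Theorem~\ref{thm:deflation}, the polynomial $G_f(X)$ is positive. In terms of matrix units,
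\[
\Sigma=(1+E_{12})(1+E_{23})\cdots(1+E_{N-1,N}).
\]
The substitution $X\mapsto X(1+E_{i,i+1})$ acts on polynomials as $\exp R_i$, so it preserves positivity by Proposition~\ref{prop:basis}(2). Hence $G_f(X\Sigma)$ is positive. Each element of $\B$ is homogeneous in every column. It follows that, after the substitution~\eqref{eq:subst}, the coefficient in $G_f(Y)$ of every monomial in $\psi$ is a positive polynomial in $X$.

The other factors on the right side of~\eqref{eq:trace} are polynomials in the $x_{ij}$ and $\psi_j$ with nonnegative coefficients, because $\nu_i-r-1\ge0$. Each $x_{ij}$ belongs to $\B$. By Propositions~\ref{prop:basis}(1) and~\ref{prop:trace}, the polynomial $f^{(a)}[X]_\nu$ is positive. By Lemma~\ref{lem:expansion},
\begin{equation}\label{eq:twosided}
\chi_{f^{(a)}}(C_v)\ge0\qquad\text{for all }v\in W^{\nu,\nu}.
\end{equation}

It remains to pass from $W^{\nu,\nu}$ to $w$. Let $D$ be the sum of all the elements of $\Sn_\nu$. This is the Kazhdan--Lusztig element of the longest element of $\Sn_\nu$. Every simple reflection in $\Sn_\nu$ is a right descent of $w$, so $C_wD=\nu!\,C_w$. Since $\chi_{f^{(a)}}$ is a class function,
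\[
\nu!\,\chi_{f^{(a)}}(C_w)=\chi_{f^{(a)}}(DC_w).
\]
The structure constants of the Kazhdan--Lusztig basis are nonnegative~\cite{Spr}, so $DC_w$ is a nonnegative combination of the elements $C_v$. It is invariant under left and right multiplication by $\Sn_\nu$, so only $v\in W^{\nu,\nu}$ occur. The result follows from~\eqref{eq:twosided}.
\end{proof}

\begin{theorem}\label{thm:removal}
Let $r,k\ge1$ and $a=n-k>r$. Suppose that $w\in\Sn_n$ has $N\ge2$ runs, each of length greater than $r$. Then there are rational numbers $c_u\ge0$, indexed by the permutations $u\in\Sn_k$ with fewer than $N$ runs, such that
\[
\phi^{(a,\mu)}(C_w)=\sum_uc_u\,\phi^\mu(C_u)\qquad\text{for all $\mu\vdash k$ with $\mu_1\le r$.}
\]
\end{theorem}

\begin{proof}
On the rational vector space $\Lambda^k_{\le r}$, consider the finitely many linear forms $f\mapsto\chi_f(C_u)$, where $u$ has fewer than $N$ runs. By Proposition~\ref{prop:main}, the linear form $f\mapsto\chi_{f^{(a)}}(C_w)$ is nonnegative wherever all of these are nonnegative. By Farkas' lemma, it is a nonnegative rational combination of them. Now take $f=m_\mu$, for which $f^{(a)}=m_{(a,\mu)}$.
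\end{proof}

\begin{theorem}\label{thm:cases}
Let $w\in\Sn_n$.
\begin{enumerate}
\item Let $\lambda\vdash n$, and suppose that every run of $w$ is longer than $\lambda_2$. If $\lambda$ is of the form $(a,2^i,1^j)$, $(a,b^j)$ or $(a,b,1^j)$, or if $n-\lambda_1\le10$, then $\phi^\lambda(C_w)\ge0$.
\item If $d=n-\lds(w)\le10$ and every run of $w$ is longer than $d$, then $I\!H^*(Y_w)$ is a direct sum of permutation modules.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The class function $\phi^{(n)}$ equals $n$ on the $n$-cycles and $0$ elsewhere, so $\phi^{(n)}(C_w)\ge0$. If $w$ has only one run, then $w=w_0$, and $\phi^\lambda(C_{w_0})=0$ for $\lambda\ne(n)$. In the remaining cases, write $\lambda=(a,\mu)$ and let $r=\mu_1$. The partition $\mu$ belongs to one of the families (a)--(d) in the introduction, so $\phi^\mu(C_u)\ge0$ for all $u$. Since $m_\mu^{(a)}$ is a positive multiple of $m_\lambda$, the assertion follows from Proposition~\ref{prop:main} with $f=m_\mu$.

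(2) By~\cite[Proposition~4.1]{Hai}, the irreducible character indexed by $\rho$ vanishes at $C_w$ when $\rho_1<\lds(w)$. The function $m_\lambda$ is a combination of Schur functions $s_\rho$ with $\rho_1\le\lambda_1$. Hence $\phi^\lambda(C_w)=0$ when $\lambda_1<\lds(w)$. For every other $\lambda$ we have $\lambda_2\le n-\lambda_1\le d\le10$, so $\phi^\lambda(C_w)\ge0$ by~(1). Theorem~\ref{thm:IH} completes the proof.
\end{proof}

\begin{remark}
The irreducible characters are nonnegative on all the elements $C_u$ by~\cite{Hai}. So Proposition~\ref{prop:main} also applies to $f=s_\rho$ for every $\rho\vdash k$ with $\rho_1\le r$. Under the hypotheses of Theorem~\ref{thm:removal}, it gives
\[
\sum_\mu K_{\rho\mu}\,\phi^{(a,\mu)}(C_w)\ge0,
\]
where the $K_{\rho\mu}$ are the Kostka numbers. Here there is no restriction on $k$.
\end{remark}

\section{Concluding remarks}

The hypothesis on runs enters only through formula~\eqref{eq:trace}. Each row of $X$ must supply $r$ factors $y_i$ to clear the denominators of $f[\widehat P]$, and one more for the spanning tree. When a run is too short, the expression on the right side of~\eqref{eq:trace} can have poles, and our argument gives no information.

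\begin{question}\label{question}
Let $f\in\Lambda^k_{\le r}$ satisfy $\chi_f(C_u)\ge0$ for all $u\in\Sn_k$, and let $a\ge r$. Is $\chi_{f^{(a)}}(C_w)\ge0$ for every $w\in\Sn_{a+k}$?
\end{question}

An affirmative answer is equivalent to Conjecture~\ref{conj:Haiman} at $q=1$. In one direction, we use induction on the number of rows. In the other, evaluating $\chi_f$ at the elements $C_u$ for the longest elements $u$ of the Young subgroups shows that $f$ is a nonnegative combination of monomial functions. The same is then true of $f^{(a)}$.

It would also be desirable to have a graded form of Theorem~\ref{thmA}. The properties in Proposition~\ref{prop:basis} hold for quantum matrices, but we do not know a $q$-analogue of Proposition~\ref{prop:trace}.

\end{document}
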